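\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\begin{frontmatter}

\title{Gromov's theorem for group endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The endomorphisms of polynomial growth of arbitrary groups are characterized. It is proved that an endomorphism grows polynomially along a finite set precisely when the associated mapping torus is virtually nilpotent, and that the growth function has then exact order $n^d$ for an explicit integer $d$. A bound at a single scale suffices, uniformly in the group, the endomorphism and the finite set. This is the extension of Gromov's theorem that was left open by the work of Giordano Bruno and Spiga on elementary amenable groups. We also extend Chou's theorem from groups to their generating submonoids. As a consequence, every single growth function of an endomorphism of an elementary amenable or linear group is either polynomial or exponential. For residually nilpotent groups we obtain a gap between polynomial growth and $\exp(\sqrt n)$.
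\end{abstract}

\end{frontmatter}

\section{Introduction}

Milnor \cite{M} and Wolf \cite{W} proved in 1968 that a finitely generated solvable group has either polynomial or exponential growth, and Chou \cite{C} extended this to elementary amenable groups in 1980. One year later Gromov \cite{G} showed that the groups of polynomial growth are exactly the virtually nilpotent ones, and soon afterwards Grigorchuk \cite{Gr1} found groups of intermediate growth. More recently, Dikranjan and Giordano Bruno \cite{DG1,DG2} carried the notion of growth over to group endomorphisms, in connection with the algebraic entropy, and proved that intermediate growth does not occur for endomorphisms of Abelian groups. Giordano Bruno and Spiga obtained the same conclusion for locally finite groups \cite{GS1} and then for all elementary amenable groups \cite{GS2}. For an automorphism $\phi$ of polynomial growth of a finitely generated elementary amenable group $G$, they showed that the group generated by $G$ and $\phi$ is virtually nilpotent. The corresponding statement for arbitrary groups, that is, the extension of Gromov's theorem to endomorphisms, was left open.

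\smallskip
Let $\phi$ be an endomorphism of a group $G$, and let $F$ be a finite subset of $G$ containing $1$. The growth of $\phi$ along $F$ is measured by the function
$$\gamma_{\phi,F}(n)=|F\,\phi(F)\cdots\phi^{n-1}(F)|,$$
which is the usual growth function when $\phi$ is the identity. It depends only on the restriction of $\phi$ to the smallest $\phi$-invariant subgroup $V$ containing $F$. We attach to these data the mapping torus
$$\Gamma(\phi,F)=\hull{V,t\mid tvt^{-1}=\phi(v)\ \text{for all}\ v\in V}.$$
Our main result (Theorem \ref{main}) states, with no hypothesis on $G$ or $\phi$, that
$$\gamma_{\phi,F}\ \text{is polynomially bounded}\iff\Gamma(\phi,F)\ \text{is virtually nilpotent}.$$
In this case $\phi$ restricts to an automorphism of some $\phi^m(V)$, and $\gamma_{\phi,F}(n)$ has exact order $n^{D-1}$, where $D$ is the growth degree of $\Gamma(\phi,F)$. Moreover, one inequality $\gamma_{\phi,F}(4n)\leq C\gamma_{\phi,F}(n)$ already forces this conclusion, provided $n$ exceeds a number depending only on $C$.

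The function $\gamma_{\phi,F}$ counts positive words in the mapping torus, so it gives direct information only on a submonoid of this group. The closest earlier result is therefore Grigorchuk's theorem \cite{Gr2} that a finitely generated cancellative semigroup of polynomial growth has a virtually nilpotent group of fractions, of the same growth degree. Together with the reductions in Section \ref{basic}, it could be used to treat a polynomial bound valid at all scales. For the uniform statement at one scale we use instead the theorem of Breuillard, Green and Tao \cite{BGT} on sets of small doubling.

After the definitions in Section \ref{def-sec} and some examples in Section \ref{examples}, we deal in Section \ref{basic} with the possible failure of injectivity, surjectivity and finite generation. The main result is proved in Section \ref{polynomial}. In Section \ref{cones} we show that a finitely generated elementary amenable group is virtually nilpotent as soon as it is generated by a submonoid of subexponential growth. Finally, in Section \ref{dichotomy}, we deduce that each function $\gamma_{\phi,F}$ is polynomial or exponential when $G$ is elementary amenable or linear. This strengthens the dichotomy of \cite{GS2}, according to which, for $G$ elementary amenable, either all these functions are polynomial or at least one is exponential. In the same section we prove the gap theorem for residually nilpotent groups.

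\section{Growth functions and the mapping torus}\label{def-sec}

We write $\N$ for the set of non-negative integers, and $f\asymp g$ when $f(n)/g(n)$ lies between two positive constants for all $n\geq1$. The lower central series of a group $N$ is denoted by $N=N_1\geq N_2\geq\ldots$. For a group $G$, let $\FF(G)$ be the family of the finite subsets of $G$ containing $1$.

Fix $\phi\in\End(G)$ and $F\in\FF(G)$. The \emph{$n$-th trajectory} of $F$ is
$$T_n=T_n(\phi,F)=F\,\phi(F)\cdots\phi^{n-1}(F),\qquad T_0=\{1\},$$
and $\gamma(n)=\gamma_{\phi,F}(n)=|T_n|$. Since
\begin{equation}\label{cocycle}
T_{a+b}=T_a\,\phi^a(T_b),
\end{equation}
the function $\gamma$ is non-decreasing and submultiplicative. Hence the limit
$$H(\phi,F)=\lim_{n\to\infty}\frac{\log\gamma(n)}{n}$$
exists; it is the \emph{algebraic entropy of $\phi$ with respect to $F$}. The function $\gamma$ is \emph{exponential} if $H(\phi,F)>0$, and \emph{polynomial} if it is bounded by a polynomial. The endomorphism $\phi$ has \emph{polynomial growth} if all its growth functions are polynomial, \emph{exponential growth} if one of them is exponential, and \emph{intermediate growth} otherwise.

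\begin{remark}
The condition $1\in F$ is no restriction. If $F$ is any finite set, $f\in F$ and $\psi(x)=f\phi(x)f^{-1}$, then $T_n(\phi,F)=T_n(\psi,Ff^{-1})\,f\phi(f)\cdots\phi^{n-1}(f)$.
\end{remark}

The following notation is kept throughout the paper. Let
$$V_n=\hull{T_n},\qquad V=\bigcup_{n\in\N}V_n,\qquad K=V\cap\bigcup_{n\in\N}\ker\phi^n.$$
Then $\phi$ induces an injective endomorphism $\ov\phi$ of $\ov V=V/K$; a bar always denotes the image in $\ov V$. The group $\ov V$ embeds in the direct limit $\widetilde V$ of the sequence $V\xrightarrow{\phi}V\xrightarrow{\phi}\cdots$, on which $\phi$ induces an automorphism. The \emph{mapping torus} is the corresponding semidirect product
$$\Gamma=\Gamma(\phi,F)=\widetilde V\rtimes\hull t,$$
where $t$ has infinite order and $t\,\ov v\,t^{-1}=\ov\phi(\ov v)$ for $v\in V$. It has the presentation given in the Introduction. Put
$$S=\ov F\,t,\qquad E_n=(S\cup\{1\})^n,\qquad \ov\gamma(n)=|\ov{T_n}|.$$
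The set $S$ contains $t$ and generates $\Gamma$ as a group, and $S^n=\ov{T_n}\,t^n$. The sets $S^n$ are pairwise disjoint, so
\begin{equation}\label{balls}
|E_n|=\ov\gamma(0)+\ov\gamma(1)+\ldots+\ov\gamma(n).
\end{equation}
Clearly $\ov\gamma$ is non-decreasing and $\ov\gamma\leq\gamma$.

\section{Examples}\label{examples}

We begin with the classical case, and then show what can happen when $\phi$ is not an automorphism.

\begin{example}\label{identity}
If $\phi=id_G$, then $T_n=F^n$ and $\Gamma=\hull F\times\Z$. Thus Theorem \ref{main} below contains Gromov's theorem. The identity of any of the groups of intermediate growth in \cite{Gr1} shows that the dichotomy of Section \ref{dichotomy} needs a hypothesis on $G$.
\end{example}

\begin{example}\label{shift}
Let $G$ be free on $x_0,x_1,\ldots$, and let $\phi(x_0)=1$ and $\phi(x_{i+1})=x_i$. Every finite subset of $G$ is killed by a power of $\phi$, so every $\gamma_{\phi,F}$ is bounded. Nevertheless, $V$ is a non-Abelian free group for $F=\{1,x_0,x_1\}$. Hence polynomial growth restricts only the images $\phi^m(V)$ for large $m$, and not $V$ itself.
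\end{example}

\begin{example}\label{two}
For the right shift of $\bigoplus_{\N}\Z/2\Z$, with $F$ the first summand, $\gamma(n)=2^n$ and $V$ is not finitely generated. For the multiplication by $2$ on $\Z$, with $F=\{0,1\}$, again $\gamma(n)=2^n$, and the chain of the subgroups $\phi^m(V)$ is strictly decreasing. By Lemma \ref{fg} below, neither phenomenon is compatible with slower growth.
\end{example}

\section{Basic properties}\label{basic}

The first lemma transfers a bound at one scale from $\gamma$ to $\ov\gamma$.

\begin{lemma}\label{transfer}
For all $a,b\in\N$ one has $\ov\gamma(b)/\ov\gamma(a)\leq\gamma(a+b)/\gamma(a)$.
\end{lemma}
\begin{proof}
Some coset of $K$ meets $T_a$ in a set $A$ with $|A|\geq\gamma(a)/\ov\gamma(a)$. Since $\ov\phi$ is injective, $\phi^a(T_b)$ contains $\ov\gamma(b)$ elements $x$ which are pairwise distinct modulo $K$. The corresponding sets $Ax$ lie in distinct cosets of $K$, and they are contained in $T_{a+b}$ by \eqref{cocycle}.
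\end{proof}

The next lemma rests on the counting argument of Milnor \cite{M}; for its use with endomorphisms compare \cite{GS1,GS2}.

\begin{lemma}\label{fg}
Assume that $\ov\gamma(j+1)<2\ov\gamma(j)$ for some $j\in\N$, as is the case when $H(\phi,F)=0$. Then $V$ is finitely generated, $\Gamma=\ov V\rtimes\hull t$, and $\phi^m(V)=\phi^{m+1}(V)$ for some $m\in\N$.
\end{lemma}
\begin{proof}
Let $f\in F$. If $\phi^j(f)\notin V_jK$, then $\ov{T_j}$ and $\ov{T_j}\,\ov\phi{}^j(\ov f)$ are disjoint subsets of $\ov{T_{j+1}}$, against the hypothesis. So $\phi^j(F)\subseteq V_jK$. As $F$ is finite, there is $l\geq1$ such that $\phi^{j+l}(F)\subseteq\phi^l(V_j)\subseteq V_{j+l}$. Thus $V_{j+l}$ is $\phi$-invariant, and $V=V_{j+l}$ is finitely generated.

Similarly, if $f\notin\phi(V)K$, then $\ov\phi(\ov{T_j})$ and $\ov f\,\ov\phi(\ov{T_j})$ are disjoint subsets of $\ov{T_{j+1}}$, each of size $\ov\gamma(j)$. So $F\subseteq\phi(V)K$. Since $V=\hull{F,\phi(V)}$, the map $\ov\phi$ is bijective, whence $\widetilde V=\ov V$. Finally, $\phi^m(F)\subseteq\phi^{m+1}(V)$ for large $m$, and then $\phi^m(V)=\phi^{m+1}(V)$.
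\end{proof}

\begin{lemma}\label{auto}
Assume that $\phi$ restricts to an automorphism of $W=\phi^m(V)$. Then $\ov V\cong W$, $\Gamma\cong W\rtimes_\phi\Z$ and $\gamma\asymp\ov\gamma$.
\end{lemma}
\begin{proof}
We have $W\cap K=1$, so $W\cong\ov W$. The element $t$ normalizes $\ov W$, hence $\ov V=t^{-m}\ov Wt^m=\ov W$ and $\Gamma=\ov W\rtimes\hull t$. As $\phi^m(T_n)\subseteq W$, we have $|\phi^m(T_n)|=|\ov\phi{}^m(\ov{T_n})|=\ov\gamma(n)$. Now \eqref{cocycle} gives $\ov\gamma(n)\leq\gamma(n)\leq\gamma(m+n)\leq\gamma(m)\ov\gamma(n)$.
\end{proof}

Call a submonoid $\Sigma$ of a group $\Lambda$ a \emph{thin cone} if it generates $\Lambda$ as a group and, for all $a,b\in\Sigma$, there are two distinct positive words of the same length in two letters which take the same value at $(a,b)$. In particular, $\Sigma$ contains no free subsemigroup of rank two. Item (a) below is the usual Ore condition.

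\begin{lemma}\label{ore}
Let $\Sigma$ be a thin cone in a group $\Lambda$.
\begin{itemize}
\item[(a)] For every finite $X\subseteq\Lambda$ there is $u\in\Sigma$ with $Xu\subseteq\Sigma$.
\item[(b)] The image of $\Sigma$ in a quotient of $\Lambda$ is a thin cone.
\item[(c)] If $\Lambda_0$ has finite index in $\Lambda$, then $\Sigma\cap\Lambda_0$ is a thin cone in $\Lambda_0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Cancelling the common prefix of the two words, we see that $a\Sigma\cap b\Sigma\neq\emptyset$ for all $a,b\in\Sigma$. Hence $\Sigma^{-1}\Sigma\subseteq\Sigma\Sigma^{-1}$, so $\Sigma\Sigma^{-1}$ is a subgroup and equals $\Lambda$. We argue by induction on $|X|$. If $Xu\subseteq\Sigma$ and $g\in\Lambda$, write $gu=ab^{-1}$ with $a,b\in\Sigma$; then $(X\cup\{g\})ub\subseteq\Sigma$.

\smallskip
(b) is obvious.

\smallskip
(c) Let $g\in\Lambda_0$. Choose $u\in\Sigma$ with $gu\in\Sigma$, and $e\geq1$ with $u^e\in\Lambda_0$. Both $gu^e$ and $u^e$ belong to $\Sigma\cap\Lambda_0$, which therefore generates $\Lambda_0$.
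\end{proof}

\begin{lemma}\label{zero}
If $\log\ov\gamma(n)=o(n)$, in particular if $H(\phi,F)=0$, then $\bigcup_nE_n$ is a thin cone in $\Gamma$, and $\Gamma$ is amenable.
\end{lemma}
\begin{proof}
By \eqref{balls}, $\log|E_n|=o(n)$. If $a,b\in E_r$, the values of the $2^n$ words of length $n$ in $a,b$ lie in $E_{rn}$, so two of them coincide for large $n$. Furthermore, $|E_{n+1}|/|E_n|$ tends to $1$ along a subsequence. Since $E_n\cup sE_n\subseteq E_{n+1}$ for every generator $s\in S$, the corresponding sets $E_n$ form a F\o lner sequence.
\end{proof}

\section{Polynomial growth and virtual nilpotency}\label{polynomial}

The goal of this section is the characterization of polynomial growth in Theorem \ref{main}. We use the following known facts.

\begin{itemize}
\item[(i)] (Breuillard, Green and Tao \cite[Corollary 1.7]{BGT}) For every $C\geq1$ there is an integer $M(C)$ with the following property. If $A$ is a finite non-empty subset of a group and $|A^2|\leq C|A|$, then $A$ is covered by at most $M(C)$ right cosets of a subgroup $N$ which, modulo a finite normal subgroup, is nilpotent of class at most $M(C)$ and has at most $M(C)$ generators. In particular, $N$ is virtually nilpotent.
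\item[(ii)] (Bass \cite{B}, Guivarc'h \cite{Gu}) Let $\Lambda$ be a finitely generated group with a nilpotent subgroup $N$ of finite index. The balls of radius $n$ in a word metric of $\Lambda$ have size $\asymp n^{D(\Lambda)}$, where
$$D(\Lambda)=\sum_{i\geq1}i\cdot\mathrm{rank}(N_i/N_{i+1}).$$
\end{itemize}

We first treat a bound at one scale. The final step of the proof is the one by which Gromov's theorem is derived from (i) in \cite{BGT}. It requires an increasing sequence of sets, so we apply (i) to $E_k$ rather than to $S^k$.

\begin{theorem}\label{onescale}
Let $G$ be a group, $\phi\in\End(G)$, $F\in\FF(G)$ and $C\geq1$. If
$$\gamma_{\phi,F}(4n)\leq C\,\gamma_{\phi,F}(n)$$
for some $n\geq M(6C)$, then $\Gamma(\phi,F)$ is virtually nilpotent, and $D(\Gamma(\phi,F))$ is bounded in terms of $C$ alone.
\end{theorem}
\begin{proof}
Lemma \ref{transfer} gives $\ov\gamma(3n)\leq C\ov\gamma(n)$. Let $k=\lfloor 3n/2\rfloor$. By \eqref{balls} and the monotonicity of $\ov\gamma$,
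$$|E_k|\geq(k-n+1)\,\ov\gamma(n)\geq\frac{n+1}{2}\,\ov\gamma(n),$$
and therefore
$$|E_k^2|=|E_{2k}|\leq(3n+1)\,\ov\gamma(3n)\leq6C\,|E_k|.$$
Let $N\leq\Gamma$ be the subgroup provided by (i), and let $X_j=\{Ng:g\in E_j\}$. Then $X_0\subseteq X_1\subseteq\ldots\subseteq X_k$ and $|X_k|\leq M(6C)\leq k$. So $X_j=X_{j+1}$ for some $j<k$. Every $s\in S$ maps the finite set $X_j$ into itself, hence onto itself. As $S$ generates $\Gamma$, the set $X_j$ consists of all right cosets of $N$. Thus $N$ has finite index in $\Gamma$, and both assertions follow from (i) and (ii).
\end{proof}

To compute the degree we need to know that positive words have the full growth degree in a nilpotent group. This goes back to \cite{Gr2}; we include a proof.

\begin{lemma}\label{positive}
Let $N$ be a nilpotent group generated, as a group, by a finite set $Y$. Then $|(Y\cup\{1\})^n|\asymp n^{D(N)}$.
\end{lemma}
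\begin{proof}
The upper bound follows from (ii). For the lower bound we use induction on the class $c$ of $N$, the case $c=0$ being trivial. Let $r$ be the rank of $N_c$, so that $D(N)=D(N/N_c)+cr$.

Let $\Phi$ be the free nilpotent group of class $c$ on $Y$, and choose $z_1,\ldots,z_r\in\Phi_c$ whose images in $N_c$ are linearly independent. By (ii), the positive words in $Y$ form a thin cone in $\Phi$. So Lemma \ref{ore}(a) gives positive words $a_i,b_i$ with $a_i=z_ib_i$ in $\Phi$. The endomorphism $\theta_j$ of $\Phi$ which sends each $y\in Y$ to $y^{2^j}$ raises the elements of $\Phi_c$ to the power $2^{cj}$. Hence
$$\theta_j(a_i)=z_i^{2^{cj}}\theta_j(b_i).$$
Given $n\geq1$, take $J$ with $2^J\leq n<2^{J+1}$. Form, in a fixed order, a product having $2^c-1$ factors for each pair $(i,j)$ with $1\leq i\leq r$ and $0\leq j<J$, each of these factors being either $\theta_j(a_i)$ or $\theta_j(b_i)$. Such a product is a positive word of length at most $C_1n$, with $C_1$ independent of $n$. As the $z_i$ are central, we obtain in this way all elements $z_1^{e_1}\cdots z_r^{e_r}w$ with $0\leq e_i<2^{cJ}$, for one fixed $w$. Their images in $N$ are at least $(n/2)^{cr}$ distinct elements of one coset of $N_c$.

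By induction, the positive words of length at most $n$ meet at least $\varepsilon n^{D(N/N_c)}$ cosets of $N_c$, for some $\varepsilon>0$. Multiplying, we get at least $\varepsilon2^{-cr}n^{D(N)}$ distinct values of positive words of length at most $(C_1+1)n$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
For a group $G$, $\phi\in\End(G)$ and $F\in\FF(G)$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\gamma_{\phi,F}$ is polynomial;
\item[(b)] there is $k\in\N$ such that $\gamma_{\phi,F}(n)\leq n^k$ for infinitely many $n$;
\item[(c)] $\liminf_{n\to\infty}\gamma_{\phi,F}(4n)/\gamma_{\phi,F}(n)<\infty$;
\item[(d)] $\Gamma(\phi,F)$ is virtually nilpotent;
\item[(e)] $V$ is finitely generated, $\phi$ restricts to an automorphism of $W=\phi^m(V)$ for some $m\in\N$, and $W\rtimes_\phi\Z$ is virtually nilpotent;
\item[(f)] $\gamma_{\phi,F}(n)\asymp n^d$ for some $d\in\N$.
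\end{itemize}
If they hold, then $d=D(\Gamma(\phi,F))-1$.
\end{theorem}
\begin{proof}
(f)$\Rightarrow$(a)$\Rightarrow$(b) are clear, and (c)$\Rightarrow$(d) follows from Theorem \ref{onescale}.

\smallskip
(b)$\Rightarrow$(c) If (c) fails, then $\gamma(4n)\geq4^{k+1}\gamma(n)$ for all large $n$. Since $\gamma$ is non-decreasing, $\gamma(n)\geq\varepsilon n^{k+1}$ for some $\varepsilon>0$ and all $n$, contradicting (b).

\smallskip
(d)$\Rightarrow$(e) By (ii) the function $\ov\gamma$ is bounded by a polynomial, so Lemma \ref{fg} applies. Thus $V$ is finitely generated, and some $W=\phi^m(V)$ satisfies $\phi(W)=W$. The group $W/(W\cap K)$ is a subgroup of $\Gamma$, hence it is finitely presented. As $W$ is finitely generated, $W\cap K$ is the normal closure in $W$ of a finite set, and so $\phi^j(W\cap K)=1$ for some $j$. Now let $w\in W$ with $\phi(w)=1$, and write $w=\phi^j(w')$ with $w'\in W$. Then $w'\in W\cap K$, whence $w=1$. So $\phi$ restricts to an automorphism of $W$, and $W\rtimes_\phi\Z\cong\Gamma$ by Lemma \ref{auto}.

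\smallskip
(e)$\Rightarrow$(f) By Lemma \ref{auto}, $\gamma\asymp\ov\gamma$ and $\Gamma$ has a nilpotent subgroup $N$ of finite index. Let $D=D(\Gamma)=D(N)$. By (ii), $|E_n|=O(n^D)$. Lemmas \ref{zero} and \ref{ore}(c) show that some $E_r$ contains a generating set of $N$, so $|E_n|\asymp n^D$ by Lemma \ref{positive}. From \eqref{balls} we get
$$\frac{|E_n|}{n+1}\leq\ov\gamma(n)\leq\frac{|E_{2n}|}{n},$$
and hence $\gamma(n)\asymp n^{D-1}$.
\end{proof}

For finitely generated groups the result takes the following form.

\begin{corollary}\label{gromov}
An endomorphism $\phi$ of a finitely generated group $G$ has polynomial growth if and only if it restricts to an automorphism of some $\phi^m(G)$ and $\phi^m(G)\rtimes_\phi\Z$ is virtually nilpotent. In particular, $\phi\in\Aut(G)$ has polynomial growth if and only if $G\rtimes_\phi\Z$ is virtually nilpotent.
\end{corollary}
\begin{proof}
Every member of $\FF(G)$ is contained in one which generates $G$, and for the latter $V=G$. Apply Theorem \ref{main}.
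\end{proof}

\begin{example}
Let $\phi\in\GL_r(\Z)$ have a unipotent power $\phi^e$, with $e\geq1$, whose Jordan blocks have sizes $k_1,\ldots,k_l$. Let $F\in\FF(\Z^r)$ generate $\Z^r$. In the nilpotent group $N=\Z^r\rtimes\hull{t^e}$, a block of size $k$ contributes $1$ to the rank of $N_i/N_{i+1}$ for $i=1,\ldots,k$, while $t^e$ contributes $1$ to the rank of $N_1/N_2$. Hence $\gamma_{\phi,F}(n)\asymp n^d$ with $d=\sum_ik_i(k_i+1)/2$.
\end{example}

\section{Thin cones in elementary amenable groups}\label{cones}

Chou \cite{C} proved that a finitely generated elementary amenable group without free subsemigroups of rank two is virtually nilpotent. Here we reach the same conclusion assuming only the existence of a thin cone. The usual induction passes to normal subgroups, which may meet the cone trivially. Instead, we keep the ambient group fixed and let elements of the cone act by conjugation.

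The first lemma is the argument of Milnor \cite{M} and Rosenblatt \cite{R}.

\begin{lemma}\label{conjugates}
Let $\Sigma$ be a thin cone in $\Lambda$, and let $k,z\in\Lambda$ with $z,kz\in\Sigma$. Then the elements $k_i=z^ikz^{-i}$, $i\in\Z$, generate a finitely generated subgroup.
\end{lemma}
\begin{proof}
The words of length $n$ in $z$ and $kz$ have the values $k_0^{e_0}\cdots k_{n-1}^{e_{n-1}}z^n$, with $e_i\in\{0,1\}$. Take two distinct sequences of exponents giving the same value, and let $i$ and $l$ be the first and the last place where they differ. Then $k_l\in\hull{k_i,\ldots,k_{l-1}}$ and $k_i\in\hull{k_{i+1},\ldots,k_l}$. Conjugating these two relations by the powers of $z$, we find that every $k_j$ lies in $\hull{k_0,\ldots,k_{n-1}}$.
\end{proof}

The second lemma provides many elements pointing into the interior of a cone.

\begin{lemma}\label{interior}
Let $P$ be a thin cone in a finitely generated nilpotent group $N$. There is $u\in P$ such that, for all $x\in uP$ and $y\in N$, one has $yx^j\in P$ for all large $j$.
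\end{lemma}
\begin{proof}
Choose a finite set $X\subseteq N$ such that, for every $i$, the image of $X\cap N_i$ generates $N_i/N_{i+1}$ as a monoid. By Lemma \ref{ore}(a) there is $u\in P$ with $Xu\subseteq P$. Let $x\in uP$, so that $x\in P$ and $Xx\subseteq P$.

It suffices to show, by induction on $i$, that $yx^j\in PN_i$ for some $j\in\N$. This is trivial for $i=1$. Suppose that $yx^j=pg$ with $p\in P$ and $g\in N_i$. Write $g\equiv g_1\cdots g_l$ modulo $N_{i+1}$, with $g_1,\ldots,g_l\in X\cap N_i$. These elements are central modulo $N_{i+1}$, so
$$yx^{j+l}\equiv p\,(g_1x)\cdots(g_lx)\pmod{N_{i+1}},$$
and the right-hand side belongs to $P$.
\end{proof}

The next proposition is the key step of this section.

\begin{proposition}\label{kernel}
Let $\Lambda$ be a finitely generated group with a thin cone $\Sigma$. If $M$ is a normal subgroup of $\Lambda$ and $\Lambda/M$ is virtually nilpotent, then $M$ is finitely generated.
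\end{proposition}
\begin{proof}
By Lemma \ref{ore}(c) we may assume that $\Lambda/M$ is nilpotent. It has a finite central series with cyclic factors. By induction on the length of this series, we may assume that there is $g\in\Lambda$, central modulo $M$, such that $\hull{g,M}$ is finitely generated.

Let $\pi:\Lambda\to\Lambda/M$ be the projection. Take $u\in\Sigma$ such that $\pi(u)$ is as in Lemma \ref{interior} for the cone $\pi(\Sigma)$. By Lemma \ref{ore}(a) there is $z\in\Sigma$ with $u^{-1}z\in\Sigma$ and $u^{-1}gz\in\Sigma$. Put $w=gz$, so that $z,w\in u\Sigma$.

\smallskip
\emph{Claim. If $y\in u\Sigma$, then every finitely generated subgroup of $M$ is contained in a finitely generated subgroup of $M$ normalized by $y$.}

\smallskip
It is enough to consider one element $k\in M$. Write $k=ab^{-1}$ with $a,b\in\Sigma$; then $\pi(a)=\pi(b)$. By Lemma \ref{interior} there are $j\geq1$ and $s\in\Sigma$ with $\pi(a)^{-1}\pi(y)^j=\pi(s)$. The elements
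$$k'=asy^{-j}\quad\text{and}\quad k''=bsy^{-j}$$
belong to $M$, and $k=k'(k'')^{-1}$. Since $y^j$, $k'y^j$ and $k''y^j$ lie in $\Sigma$, Lemma \ref{conjugates} shows that $k'$ and $k''$ lie in a finitely generated subgroup of $M$ normalized by $y^j$. The conjugates of this subgroup by $1,y,\ldots,y^{j-1}$ generate the required one. This proves the Claim.

\smallskip
The group $\Delta=\hull{z,w,M}=\hull{z,g,M}$ is finitely generated, and $\Delta/M$ is Abelian. Let $L_0$ be a finitely generated subgroup of $M$ such that:
\begin{itemize}
\item[-] $\Delta=\hull{z,w,L_0}$;
\item[-] $L_0$ contains $c=zwz^{-1}w^{-1}$;
\item[-] $L_0$ contains $z^aw^b$ for all $(a,b)$ in a finite generating set of the subgroup $\{(a,b):z^aw^b\in M\}$ of $\Z^2$.
\end{itemize}
Let $L$ be the subgroup generated by all $z^aw^bL_0w^{-b}z^{-a}$, with $a,b\in\Z$. Applying the Claim first to $w$ and then to $z$, we see that $L$ is contained in a finitely generated subgroup of $M$. So it remains to prove that $L=M$.

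The commutator subgroup of $\hull{z,w}$ is generated by the Schreier generators $c_{a,b}=z^aw^bzw^{-b}z^{-a-1}$. We have $c_{a,0}=1$ and
$$c_{a,b}\,c_{a,b+1}^{-1}=z^aw^b\,c\,w^{-b}z^{-a}\in L,$$
so this commutator subgroup is contained in $L$. Therefore every element of $\hull{z,w}$ has the form $lz^aw^b$ with $l\in L$. It follows that $\hull{z,w}$ normalizes $L$, and hence $L$ is normal in $\Delta$. The quotient $\Delta/L$ is Abelian and is generated by the images of $z$ and $w$. By the third property of $L_0$, the natural map $\Delta/L\to\Delta/M$ is injective. Thus $L=M$.
\end{proof}

We need three more known facts.

\begin{itemize}
\item[(iii)] (Okni\'nski and Salwa \cite{OS}) Let $k$ be a finitely generated field. A subsemigroup of $\GL_n(k)$ without free subsemigroups of rank two generates a virtually nilpotent group. Hence a finitely generated linear group with a thin cone is virtually nilpotent.
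\item[(iv)] (Auslander and Swan, see \cite[Chapter 5]{S}) Every virtually polycyclic group is linear over $\Z$.
\item[(v)] (\cite[Lemma 3.1]{KLM}) Let $\mathcal X_0$ be the class of trivial groups. Let $\mathcal X_{\alpha+1}$ consist of the groups having a normal subgroup which is locally in $\mathcal X_\alpha$, with finitely generated virtually Abelian quotient. At limit ordinals take unions. Then every $\mathcal X_\alpha$ is closed under subgroups, and $\bigcup_\alpha\mathcal X_\alpha$ is the class of elementary amenable groups.
\end{itemize}

\begin{theorem}\label{chou}
A finitely generated elementary amenable group $\Lambda$ with a thin cone is virtually nilpotent.
\end{theorem}
\begin{proof}
Let $\alpha$ be the least ordinal for which there is a normal subgroup $M\in\mathcal X_\alpha$ with $\Lambda/M$ virtually nilpotent; it exists by (v), applied to $\Lambda$ itself. We have to show that $\alpha=0$. Otherwise $\alpha=\beta+1$, and $M$ has a normal subgroup $L$, locally in $\mathcal X_\beta$, with $M/L$ virtually Abelian.

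By Proposition \ref{kernel}, $M$ is finitely generated. So it has a characteristic subgroup $U$ of finite index whose image in $M/L$ is Abelian. Then $[U,U]$ is contained in $L$ and normal in $\Lambda$, and $\Lambda/[U,U]$ is virtually polycyclic. By Lemma \ref{ore}(b) and facts (iii) and (iv), this quotient is virtually nilpotent. A second application of Proposition \ref{kernel} shows that $[U,U]$ is finitely generated. Hence $[U,U]\in\mathcal X_\beta$, contradicting the choice of $\alpha$.
\end{proof}

\section{Dichotomy}\label{dichotomy}

Combining Theorems \ref{main} and \ref{chou} we get a dichotomy for each individual growth function.

\begin{theorem}\label{dich}
Let $G$ be a group and $\phi\in\End(G)$. Assume one of the following:
\begin{itemize}
\item[(a)] $G$ is elementary amenable;
\item[(b)] every finitely generated amenable subgroup of $G$ is elementary amenable, and either $\phi$ is injective or every finitely generated subgroup of $G$ is Hopfian.
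\end{itemize}
Then, for every $F\in\FF(G)$, either $\gamma_{\phi,F}$ is exponential or $\gamma_{\phi,F}(n)\asymp n^d$ for some $d\in\N$.
\end{theorem}
\begin{proof}
Assume that $H(\phi,F)=0$. By Lemma \ref{zero}, $\Gamma$ is amenable and has a thin cone. In view of Theorems \ref{chou} and \ref{main}, it suffices to prove that $\Gamma$ is elementary amenable. By Lemma \ref{fg}, $\Gamma=\ov V\rtimes\hull t$, which settles case (a).

In case (b), the same lemma gives a finitely generated subgroup $W=\phi^m(V)$ of $G$ with $\phi(W)=W$. By hypothesis $\phi$ is injective on $W$, so $\Gamma\cong W\rtimes_\phi\Z$ by Lemma \ref{auto}. Thus $W$ is amenable, hence elementary amenable, and so is $\Gamma$.
\end{proof}

\begin{corollary}\label{linear}
Let $G$ be a linear group over any field, and let $\phi$ be an endomorphism of the abstract group $G$. Then every growth function of $\phi$ is exponential or $\asymp n^d$ for some $d\in\N$. In particular, $\phi$ does not have intermediate growth.
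\end{corollary}
\begin{proof}
The finitely generated subgroups of $G$ are residually finite, hence Hopfian, by Mal'cev's theorems. The amenable ones are virtually solvable by the Tits alternative \cite{T}. So Theorem \ref{dich}(b) applies.
\end{proof}

The same proof works for every residually finite group whose finitely generated subgroups satisfy the Tits alternative. Residual finiteness alone does not suffice, since the first Grigorchuk group is residually a finite $2$-group (see Example \ref{identity}). For residually nilpotent groups, however, there is a gap. For $\phi=id_G$ it is due to Grigorchuk \cite{Gr3} and to Lubotzky and Mann \cite{LM}, whose arguments we follow. We use the next consequence of the theorems of Jennings and Lazard (see \cite{Gr3} and \cite[Chapters 7, 11 and 12]{DDMS}).

\begin{itemize}
\item[(vi)] Let $\Lambda$ be a finitely generated group which is residually a finite $p$-group, and let $I$ be the augmentation ideal of $\mathbb F_p[\Lambda]$. Then either $\Lambda$ is linear over $\mathbb Q_p$, or there is $\varepsilon>0$ such that $\dim I^n/I^{n+1}\geq\exp(\varepsilon\sqrt n)$ for all large $n$.
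\end{itemize}

\begin{theorem}\label{gap}
Let $G$ be a locally residually nilpotent group, $\phi\in\End(G)$ and $F\in\FF(G)$. Then either $\gamma_{\phi,F}(n)\asymp n^d$ for some $d\in\N$, or there is $\varepsilon>0$ such that $\gamma_{\phi,F}(n)\geq\exp(\varepsilon\sqrt n)$ for all large $n$.
\end{theorem}
\begin{proof}
Assume that $\liminf_n\log\gamma(n)/\sqrt n=0$; in particular, $H(\phi,F)=0$. The subgroup $W=\phi^m(V)$ given by Lemma \ref{fg} is finitely generated and residually nilpotent, hence residually finite and Hopfian. By Lemma \ref{auto} we may identify $W$ with $\ov V$, so that $\Gamma=W\rtimes\hull t$. By Lemma \ref{zero} and Theorems \ref{chou} and \ref{main}, it suffices to prove that $W$ is virtually nilpotent.

For a prime $p$, let $R_p$ be the intersection of the normal subgroups of $p$-power index in $W$. Choose $e\geq1$ such that $t^e$ acts trivially on $W/[W,W]W^p$. Then $t^e$ induces an automorphism of $p$-power order on every characteristic finite $p$-quotient of $W$. Therefore $\Lambda=(W/R_p)\rtimes\hull{t^e}$ is residually a finite $p$-group. It is generated by the image of $S^e=\ov{T_e}\,t^e$. So, in the notation of (vi), $I^n/I^{n+1}$ is spanned by the images of the products $(s_1-1)\cdots(s_n-1)$ with $s_i\in S^e$, and
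$$\dim I^n/I^{n+1}\leq|E_{en}|\leq(en+1)\,\gamma(en).$$
As $\gamma$ is non-decreasing, our assumption excludes the second alternative in (vi), so $\Lambda$ is linear. It has a thin cone by Lemmas \ref{zero} and \ref{ore}. By (iii), $W/R_p$ is virtually nilpotent.

Finitely generated torsion-free nilpotent groups are residually finite $2$-groups. Hence all torsion-free nilpotent quotients of $W$ are quotients of $W/R_2$, and they have bounded Hirsch length. So some factor $W_c/W_{c+1}$ of the lower central series is finite, say of order $q$. All later factors are then finite of exponent dividing $q$. A non-trivial element of $W_c$ survives in a finite nilpotent quotient of $W$, where its order divides a power of $q$. Thus it survives in a finite $p$-quotient for some prime $p$ dividing $q$. Consequently $W$ embeds in the virtually nilpotent group $W/W_c\times\prod_{p\mid q}W/R_p$.
\end{proof}

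These results do not describe all groups admitting no endomorphism of intermediate growth, a problem raised in \cite{GS1}. By Lemma \ref{zero} and Theorems \ref{main} and \ref{chou}, every growth function which is neither polynomial nor exponential comes from a mapping torus which is amenable but not elementary amenable.

\end{document}
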